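\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\OO{\mathcal O}\def\v{\mathbf v}\def\Db{\mathrm D^{\mathrm b}}
\def\cal{\mathcal}\def\M{\mathfrak M}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Powers of spherical bundles]{The cohomology of symmetric and exterior powers of spherical bundles on a K3 surface}
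\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a spherical bundle of rank $r$ on a general polarized K3 surface of degree $2n\geq4$. We compute the cohomology of the twists of $\Sym^aS$ of slope $1/r$, for all $a$, $r$ and $n$. It agrees with the cohomology of a twist of $\Sym^r$ of a balanced bundle of rank $a$ on $\P^1$. Consequently, weak Brill-Noether fails exactly when the absolute value of the normalized Euler characteristic is a gap of the numerical semigroup generated by $a$ and $r$. The formula is a lower bound on K3 surfaces of any Picard rank. When $n$ exceeds an explicit bound, we determine the cohomology of all the twists of $\Sym^aS$. We also prove that a twist of $\wedge^aS$ of slope $1/r$ has a section if and only if a subsheaf of $S$ of rank $a$ supplies one, and we decide when this happens. The proofs use tautological bundles on the Hilbert scheme of an elliptic K3 surface.
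\end{abstract}

\maketitle

\section{Introduction}

A sheaf \emph{satisfies weak Brill-Noether} if it has at most one nonzero cohomology group. Coskun, Nuer and Yoshioka \cite{CNY} studied this property for the general stable sheaf on a K3 surface of Picard rank one. They found that it fails only finitely often in each rank, and they asked for the cohomology of tensor products. Liu \cite{Liu} gave an algorithm for the cohomology of spherical bundles. Both works use Bridgeland wall-crossing, which applies because the sheaf is general in its moduli space.

The tensor constructions that occur in geometry are usually far from general. Symmetric and exterior powers of spherical bundles are the basic examples. They govern linear systems on projective bundles and the syzygies of K3 surfaces, and a computation with $\Sym^aS$ for $S$ of rank two is a key step in Voisin's proof of the generic Green conjecture in even genus \cite{Voi}. For Lazarsfeld-Mukai bundles with Mukai vector $(r,H,s)$, Aprodu, Farkas, Raicu and Weyman \cite{AFRW} proved that $H^1(\Sym^aS)=0$ when $a\geq r+s-1$. Baltes \cite{Bal} used hyperk\"ahler geometry to compute the effective cone of $\P(S)$ for certain rigid bundles $S$. In this paper we compute the individual cohomology groups of twisted symmetric powers in a range where the Euler characteristic changes sign. The answer is governed by numerical semigroups.

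\subsection*{Symmetric powers}
We work over $\C$. Let $X$ be a K3 surface with $\Pic(X)=\Z H$ and $H^2=2n\geq4$. Let $S$ be a spherical bundle on $X$ of rank $r\geq2$ with $c_1(S)=cH$. A statement holds for \emph{general} $X$ if it holds for all such $X$ outside a proper closed subset of the moduli space. This subset may depend on the numerical data.

Let $a\geq1$. If $W$ is $\Sym^aS(dH)$ or $\wedge^aS(dH)$, set
$$\ell=ac+rd,\qquad \lambda(W)=\frac{r\,\chi(W)}{\rk W}.$$
Thus $W$ has slope $\ell/r$. Write $\Gamma(a,r)=\Z_{\geq0}a+\Z_{\geq0}r$, and for $0\leq\gamma<a$ put
$$U_{a,\gamma}=\OO_{\P^1}^{\oplus(a-\gamma)}\oplus\OO_{\P^1}(-1)^{\oplus\gamma}.$$
Our main theorem exchanges the rank and the exponent, as in Hermite reciprocity.

\begin{Thm}\label{thm:main}
Let $W=\Sym^aS(dH)$ with $\ell=1$. Define integers $\beta$ and $0\leq\gamma<a$ by
$$\lambda(W)=2r+\frac{n-(r-1)a(a+r)}{r}=a\beta-r\gamma.$$
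If $X$ is general, then for all $i$
$$h^i(X,W)=h^i\big(\P^1,(\Sym^rU_{a,\gamma})(\beta-1)\big).$$
In particular, $W$ satisfies weak Brill-Noether if and only if $|\lambda(W)|\in\Gamma(a,r)$.
\end{Thm}

By Sylvester's count of the gaps of $\Gamma(a,r)$, exactly $(a-1)(r-1)$ integers $\lambda$ violate this condition. Serre duality gives the case $\ell=-1$. Theorem \ref{thm:multiples} is a more general statement, which allows powers of the corresponding line bundle on $\P(S)$.

\begin{Ex}
Let $n$ be odd and let $S$ have Mukai vector $(2,H,\frac{n+1}2)$. For odd $a\geq3$ and general $X$, the bundle $W=\Sym^aS(\frac{1-a}2H)$ fails weak Brill-Noether precisely when
$$n\equiv1\pmod 4\qquad\text{and}\qquad a^2-4\leq n\leq(a+2)^2-16.$$
These intervals cover almost all $n\equiv1\pmod4$. In the first case, $n=5$ and $a=3$, we get $h^0(W)=1$ and $h^1(W)=3$. In all these cases $\rk W\leq n$, so the general stable sheaf with the Mukai vector of $W$ does satisfy weak Brill-Noether \cite[Theorem 1.1]{CNY}.
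\end{Ex}

The sections that Riemann-Roch does not predict persist under specialization. The condition $\ell=1$ then becomes a primitivity condition.

\begin{Cor}\label{cor:any}
Let $X'$ be any projective K3 surface, let $S'$ be a spherical bundle of rank $r\geq2$ on $X'$, and let $B\in\Pic(X')$. Suppose that $h=ac_1(S')+rB$ is a primitive class in the positive cone with $h^2=2n\geq4$. Then, with $\beta$ and $\gamma$ as in Theorem \ref{thm:main},
$$h^i(X',\Sym^aS'\otimes B)\geq h^i\big(\P^1,(\Sym^rU_{a,\gamma})(\beta-1)\big).$$
\end{Cor}

In large degree, Theorem \ref{thm:main} accounts for every failure of weak Brill-Noether, and we obtain the whole cohomology table of $\Sym^aS$.

\begin{Thm}\label{thm:table}
Let $X$ be general.
\begin{enumerate}
\item Assume that $4n\geq(r-1)(a+3r)^2+4r^2$. Then the cohomology of $\Sym^aS(dH)$ is concentrated in degree $0$ if $\ell\geq2$, in degree $1$ if $\ell=0$, and in degree $2$ if $\ell\leq-2$.
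\item Assume that $a\geq3r$. If $n>(r-1)a(a+2r)-3r^2$, then all the twists of $\Sym^aS$ satisfy weak Brill-Noether. This bound is sharp whenever $\gcd(a,r)=1$.
\end{enumerate}
\end{Thm}

We also show that if $S$ has Mukai vector $(r,H,s)$ with $s>r$ and $X$ is general, then the vanishing theorem of \cite{AFRW} holds for every $a\geq1$ (Proposition \ref{prop:LM}).

\subsection*{Exterior powers}
A subsheaf of $S$ of rank $a$ with first Chern class $-dH$ gives a nonzero section of $\wedge^aS(dH)$. In slope $1/r$, there are no sections unless such a subsheaf exists.

\begin{Thm}\label{thm:wedge}
Let $r=a+b$ with $a,b\geq1$, and let $W=\wedge^aS(dH)$ with $\ell=1$. Define integers $\beta$ and $0\leq\gamma<a$ by
$$\lambda(W)=2r+\frac{n-(r+1)ab}{r}=a\beta-b\gamma.$$
Let $X$ be general.
\begin{enumerate}
\item We have $h^i(X,W)\leq h^i\big(\P^1,(\Sym^bU_{a,\gamma})(\beta-1)\big)$ for all $i$. In particular, $W$ satisfies weak Brill-Noether if $|\lambda(W)|\in\Gamma(a,b)$.
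\item The following are equivalent: {\rm(a)} $H^0(X,W)\neq0$; {\rm(b)} $-\lambda(W)\notin\Gamma(a,b)$; {\rm(c)} $S$ has a subsheaf of rank $a$ with first Chern class $-dH$.
\end{enumerate}
\end{Thm}

\subsection*{The strategy}
We specialize $X$ so that $\P(S)$ becomes the relative Hilbert scheme of $r$ points on the fibers of an elliptic K3 surface $Y$. This variety maps both to the special surface and to $\P^1$, and the two maps give the two sides of Theorem \ref{thm:main}. On a single smooth fiber this is the level-rank symmetry in genus one (see \cite{Opr}, and see \cite{RS} for Hermite reciprocity on $\P^1$). The relation between sheaves on elliptic surfaces and Hilbert schemes goes back to \cite{OG,Bri}, and Marian and Oprea \cite{MO} used specialization to elliptic K3 surfaces in their work on strange duality.

Semicontinuity gives only an upper bound. The main difficulty is to show that $H^0$ and $H^1$ do not cancel when the elliptic fibration is deformed away. The surface $Y$ does not survive this deformation, but $Y^{[r]}$ does, as a moduli space of complexes on $X$. We show that one part of the Koszul resolution of $\P(S)$ survives with it. By a formula of Krug \cite{Kru}, this part carries all the sections and has no higher cohomology. Hence every section deforms.

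\subsection*{Further directions}
We do not obtain a complete answer for all twists. When $n$ is below the bound in Theorem \ref{thm:table}(1), the twists with $|\ell|\geq2$ are covered only under the hypotheses of Theorem \ref{thm:multiples} or Propositions \ref{prop:kodaira} and \ref{prop:LM}. We do not know whether equality always holds in Theorem \ref{thm:wedge}(1), nor whether Theorem \ref{thm:main} holds on every K3 surface of Picard rank one.

\subsection*{Organization of the paper}
Section \ref{sec:background} collects the results that we quote. In Section \ref{sec:elliptic} we construct the special surface and compute cohomology on it. In Section \ref{sec:lifting} we lift the sections and prove Theorem \ref{thm:main} and Corollary \ref{cor:any}. Theorems \ref{thm:wedge} and \ref{thm:table} are proved in Sections \ref{sec:wedge} and \ref{sec:twists}.

\section{Background results}\label{sec:background}

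\subsection{Spherical bundles}
The Mukai vector of a sheaf $E$ on a K3 surface is $\v(E)=(\rk E,c_1(E),\chi(E)-\rk E)$. The Mukai pairing $\langle(r,\xi,s),(r',\xi',s')\rangle=\xi\xi'-rs'-r's$ satisfies $\langle\v(E),\v(E')\rangle=-\chi(E,E')$. A bundle $S$ is \emph{spherical} if $\Hom(S,S)=\C$ and $\Ext^1(S,S)=0$.

In Picard rank one, a spherical bundle is stable and is determined by its Mukai vector \cite[\S3]{Muk87}. Moreover, every primitive $\v$ of positive rank with $\v^2\geq-2$ is the Mukai vector of a stable sheaf \cite[Theorem 8.1]{Yos}, which is a spherical bundle if $\v^2=-2$. So the bundle $S$ of the introduction exists if and only if $r\mid nc^2+1$. In particular $\gcd(r,c)=1$, and $S$ is slope stable.

Put $\Delta(E)=\frac{c_1(E)^2}{2(\rk E)^2}-\frac{\ch_2(E)}{\rk E}$. For a spherical bundle of rank $r$ on any K3 surface, $\Delta(S)=1-r^{-2}$. The splitting principle gives $\Delta(\Sym^aS)=\frac{a(a+r)}{r+1}\Delta(S)$ and $\Delta(\wedge^aS)=\frac{a(r-a)}{r-1}\Delta(S)$. If $B$ is a line bundle and $h=ac_1(S)+rB$, Riemann-Roch therefore reads
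\begin{equation}\label{eq:RR}
\begin{split}
\lambda(\Sym^aS\otimes B)&=2r+\tfrac1r\big(\tfrac12h^2-(r-1)a(a+r)\big),\\
\lambda(\wedge^aS\otimes B)&=2r+\tfrac1r\big(\tfrac12h^2-(r+1)a(r-a)\big).
\end{split}
\end{equation}

\subsection{Simple complexes}
A perfect complex $E$ is \emph{simple} if $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$.

\begin{Thm}[\cite{Lie,HT}]\label{thm:smooth}
Let $\cal X\to T$ be a smooth projective family of K3 surfaces. The simple complexes on the fibers form an algebraic stack, locally of finite type over $T$. It is smooth over $T$ at every complex whose determinant extends to $\cal X$.
\end{Thm}

Algebraicity is due to Lieblich. Smoothness follows from Mukai's argument \cite{Muk84}, extended to complexes in \cite{HT}. The trace $\Ext^2(E,E)\to H^2(\OO)$ is an isomorphism, and it takes the obstruction to deforming $E$ to the obstruction to deforming $\det E$.

\subsection{Tautological bundles}
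Let $Y$ be a smooth projective surface and let $\cal Z\subset Y^{[r]}\times Y$ be the universal subscheme. A line bundle $G$ on $Y$ gives a tautological bundle $G^{[r]}$ of rank $r$ on $Y^{[r]}$. It also gives a line bundle $G_r$, the pullback of the descent of $G^{\boxtimes r}$ to the symmetric product. We have $\det G^{[r]}=G_r\otimes\det\OO^{[r]}$.

\begin{Thm}[{\cite[Theorem 1.2 and Remark 3.11]{Kru}}]\label{thm:krug}
For line bundles $F$ and $G$ on $Y$, the cohomology of $\wedge^i(F^{[r]})^\vee\otimes\wedge^k\OO^{[r]}\otimes G_r$ is
$$\bigoplus_t\Sym^tH^*(G-F)\otimes\wedge^{i-t}H^*(G-F)\otimes\wedge^{k-t}H^*(G)\otimes\Sym^{r+t-i-k}H^*(G).$$
\end{Thm}

The powers are taken in the graded sense, so $\Sym$ and $\wedge$ are interchanged on spaces of odd degree. Krug's Theorem 1.2 is the case $G=\OO$. By his Remark 3.11, twisting by $G_r$ corresponds under the McKay equivalence to twisting by $G^{\boxtimes r}$, which inserts $G$ into each K\"unneth factor.

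\subsection{Numerical semigroups}

\begin{Lem}\label{lem:P1}
Let $k\geq1$, $V=(\Sym^kU_{a,\gamma})(\beta-1)$ and $\lambda=a\beta-k\gamma$. Then $\chi(V)=\binom{a+k-1}{a}\frac\lambda k$. If $\gcd(a,k)=1$, then $H^0(V)=0$ if and only if $-\lambda\in\Gamma(a,k)$, and $H^1(V)=0$ if and only if $\lambda\in\Gamma(a,k)$.
\end{Lem}

\begin{proof}
The bundle $V$ has rank $\binom{a+k-1}{a}\frac ak$ and slope $\frac\lambda a-1$, which gives $\chi(V)$. We have $H^0(V)=0$ exactly when $\beta\leq0$. We have $H^1(V)=0$ exactly when $\beta\geq k$, or $\gamma=0$ and $\beta\geq0$. If $\gcd(a,k)=1$, an integer $ax+ky$ with $0\leq y<a$ lies in $\Gamma(a,k)$ if and only if $x\geq0$. Apply this to $-\lambda=a(-\beta)+k\gamma$. Then apply it to $\lambda=a\beta$ if $\gamma=0$, and to $\lambda=a(\beta-k)+k(a-\gamma)$ if $\gamma>0$.
\end{proof}

\section{An elliptic specialization}\label{sec:elliptic}

Fix $n,r\geq2$ and $c$ with $r\mid nc^2+1$. Choose integers $e\geq1$ and $p$ with
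$$ce-pr=1.$$
Then $n\equiv-e^2\pmod r$. Since $\gcd(e,r)=1$, we can choose integers $\kappa$ and $j$ such that
\begin{equation}\label{eq:nu}
\nu:=\frac{n-(r-1)e^2}{r}=r\kappa+ej.
\end{equation}
Note that $r^2\kappa\equiv n\pmod e$.

By the surjectivity of the period map \cite[Chapter 14]{Huy}, there is a projective K3 surface $Y$ with
$$\Pic(Y)=\Z A\oplus\Z F,\qquad A^2=2\kappa,\quad A\cdot F=e,\quad F^2=0.$$
After applying reflections and a sign, we may assume that $F$ is nef. Then $\P^1=|F|$ is a base point free pencil of curves of genus one. All its members are integral, because $F^\perp=\Z F$. If $R=xA+yF$ is a $(-2)$-curve, then $x\geq0$ and $x(x\kappa+ye)=-1$. Hence
\begin{equation}\label{eq:root}
R=A+yF,\qquad \kappa+ye=-1,\qquad\text{and therefore}\qquad e\mid n+r^2.
\end{equation}

\subsection{The projective bundle}
Let $X_0$ be the moduli space of stable sheaves on $Y$ with Mukai vector $(0,F,-r)$. Its points are the torsion-free sheaves of rank one and Euler characteristic $-r$ on members of $|F|$. Since $\gcd(e,r)=1$, there is a universal sheaf $\cal U$. The space $X_0$ is a K3 surface, and $\cal U$ defines an equivalence $\Phi\colon\Db(X_0)\to\Db(Y)$ with $\Phi(\OO_x)=\cal U_x$ (see \cite{Muk87,Bri}).

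For each $x$, the space $\Ext^*(\OO_Y(-F),\cal U_x)$ is concentrated in degree $1$ and has dimension $r$. Hence
$$\OO_Y(-F)=\Phi(S_0^\vee[1])$$
for a vector bundle $S_0$ of rank $r$ on $X_0$. It is spherical because $\Phi$ is an equivalence. Let $q\colon D=\P(S_0)\to X_0$, with $q_*\OO_D(1)=S_0$, and let $\Sigma\subset D\times X_0$ be the graph of $q$. Since $\omega_{X_0}$ is trivial,
$$\Ext^2(\OO_\Sigma\otimes\OO_D(-1),\OO_D\boxtimes S_0^\vee)=\Hom(\OO_D(-1),q^*S_0^\vee).$$
So the tautological inclusion defines a triangle on $D\times X_0$,
\begin{equation}\label{eq:G}
\OO_D\boxtimes S_0^\vee[1]\longrightarrow\cal G\longrightarrow\OO_\Sigma\otimes\OO_D(-1).
\end{equation}

Let $D'\subset Y^{[r]}\times\P^1$ be the scheme of pairs $(Z,C)$ with $Z\subset C$. It is the zero scheme of a section of $F^{[r]}\boxtimes\OO(1)$. The next lemma identifies $q$ with the Abel map of \cite{AK}.

\begin{Lem}\label{lem:abel}
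There is an isomorphism $(\iota,\rho)\colon D\to D'$ such that $\Phi$ takes the first arrow of \eqref{eq:G} to the natural inclusion $\OO_D\boxtimes\OO_Y(-F)\to\iota^*I_{\cal Z}\otimes\rho^*\OO(1)$.
\end{Lem}

\begin{proof}
Applying $\Phi$ to \eqref{eq:G} gives an exact sequence of $D$-flat sheaves
$$0\to\OO_D\boxtimes\OO_Y(-F)\to\cal I\to q^*\cal U\otimes\OO_D(-1)\to0.$$
It is the universal family of nonsplit extensions of the sheaves $\cal U_x$ by $\OO_Y(-F)$.

Let $\cal U_x$ be supported on $C$. The equation of $C$ kills $\cal U_x$, so it induces the zero map $\Ext^1(\cal U_x,\OO_Y(-C))\to\Ext^1(\cal U_x,\OO_Y)$. Hence $\Ext^1(\cal U_x,\OO_Y(-C))=\Hom(\cal U_x,\OO_C)$. As $C$ is integral, a nonzero map $\cal U_x\to\OO_C$ is injective, and its image is the ideal of a subscheme $Z\subset C$ of length $r$. The corresponding extension is $I_Z$. Thus $\cal I=\iota^*I_{\cal Z}\otimes\cal M$ for a morphism $\iota\colon D\to Y^{[r]}$ and a line bundle $\cal M$ on $D$. The map $\OO_Y(-F)\to\cal I\to\cal M$ is a nowhere vanishing section of $H^0(F)\otimes\cal M$. It defines $\rho\colon D\to\P^1$ with $\cal M=\rho^*\OO(1)$, and $(\iota,\rho)$ factors through $D'$.

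Conversely, over $D'$ the map $\OO_Y(-F)\to I_{\cal Z}\otimes\OO(1)$ is injective on every fiber. Its cokernel is a flat family of sheaves in $X_0$, and the extension is nonsplit on every fiber. This gives a morphism $D'\to D$. The two constructions are mutually inverse.
\end{proof}

We write $G_r(w)=\iota^*G_r\otimes\rho^*\OO(w)$. The map $D\to Y^{[r]}\to\Sym^r\P^1=\P^r$ is $\rho$ followed by the Veronese embedding, so
\begin{equation}\label{eq:Fr}
\iota^*F_r=\rho^*\OO(r).
\end{equation}

\subsection{The Koszul complex}
The subvariety $D\subset Y^{[r]}\times\P^1$ has codimension $r$. Hence $G_r(w)$ is resolved by the Koszul complex $K^\bullet$, where
\begin{equation}\label{eq:koszul}
K^{-i}=\big(\wedge^i(F^{[r]})^\vee\otimes G_r\big)\boxtimes\OO(w-i),\qquad 0\leq i\leq r.
\end{equation}
For $w\geq0$, the direct image on $Y^{[r]}$ of the subcomplex $K^{\geq-w}$ is
\begin{equation}\label{eq:P}
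P^\bullet=\Sym^w\big[(F^{[r]})^\vee\to H^0(F)^\vee\otimes\OO\big]\otimes G_r,
\end{equation}
where the two-term complex lies in degrees $-1$ and $0$. Evaluation of $\Sym^wH^0(F)^\vee=H^0(\P^1,\OO(w))$ gives a map $P^\bullet\to\iota_*G_r(w)$.

\begin{Def}
A line bundle $G$ on $Y$ is \emph{normalized of type $(a,\gamma)$}, where $0\leq\gamma<a$, if $H^*(G)=H^0(G)$ has dimension $a-\gamma$ and $H^*(G-F)=H^1(G-F)$ has dimension $\gamma$. In this case $G\cdot F=a$.
\end{Def}

\begin{Prop}\label{prop:koszul}
Let $G$ be normalized of type $(a,\gamma)$ and let $w\in\Z$.
\begin{enumerate}
\item For all $k$, $h^k(D,G_r(w))=h^k\big(\P^1,(\Sym^rU_{a,\gamma})(w)\big)$.
\item If $w\geq0$, then $\mathbb H^1(P^\bullet)=0$ and $\mathbb H^0(P^\bullet)\to H^0(D,G_r(w))$ is an isomorphism.
\item If $a<r$, then $h^k(D,\iota^*\wedge^a\OO^{[r]}\otimes G_r(w))=h^k\big(\P^1,(\Sym^{r-a}U_{a,\gamma})(w-\gamma)\big)$ for all $k$.
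\end{enumerate}
\end{Prop}

\begin{proof}
By Theorem \ref{thm:krug}, the cohomology of $\wedge^i(F^{[r]})^\vee\otimes G_r$ is concentrated in degree $i$, where it equals
$$V_i=\Sym^i\C^\gamma\otimes\Sym^{r-i}\C^{a-\gamma}.$$
So the hypercohomology of $K^{\geq-w}$ is concentrated in degree $0$, with graded pieces $V_i\otimes H^0(\OO(w-i))$. That of $K^\bullet/K^{\geq-w}$ is concentrated in degree $1$, with graded pieces $V_i\otimes H^1(\OO(w-i))$. The connecting maps vanish for degree reasons. Since $\Sym^rU_{a,\gamma}=\bigoplus V_i\otimes\OO(-i)$, this proves (1) and (2).

For (3), tensor $K^\bullet$ with $\wedge^a\OO^{[r]}$. In Theorem \ref{thm:krug}, the first factor vanishes unless $t\leq\gamma$, and the third vanishes unless $t\geq\gamma$. So the cohomology of $\wedge^i(F^{[r]})^\vee\otimes\wedge^a\OO^{[r]}\otimes G_r$ is again concentrated in degree $i$, where it equals
$$\Sym^{i-\gamma}\C^\gamma\otimes\Sym^{r-a-(i-\gamma)}\C^{a-\gamma}.$$
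We conclude as before.
\end{proof}

\begin{Lem}\label{lem:normalized}
Let $m\geq1$. If $m>1$, assume that $e\nmid n+r^2$ and $e\nmid mn$. Then for some $u\in\Z$ the line bundle $mA+uF$ is normalized of type $(me,\gamma)$, where $me-\gamma=m^2\kappa+ume+2$.
\end{Lem}

\begin{proof}
Every $G=mA+uF$ has $H^2(G)=0$, because $G\cdot F>0$. Its Euler characteristic is $m^2\kappa+ume+2$, which lies in $(0,me]$ for one value of $u$. So it suffices to show that $H^1(G)=0$ whenever $G$ is effective.

If $G$ is nef and $G^2>0$, this is Kawamata-Viehweg vanishing. If $G$ is nef and $G^2=0$, then $e\mid m\kappa$, so $e\mid mn$ and $m=1$. Then $G$ is the class of an elliptic pencil, and $H^1(G)=0$. Otherwise $G\cdot R<0$ for a $(-2)$-curve $R$. By \eqref{eq:root}, $m=1$ and $G=R+u'F$ with $u'e<2$. Since $G-R$ is effective, $u'\geq0$. So $G$ is $R$ or $R+F$. In both cases $|G|$ contains a reduced connected curve, and $H^1(G)=0$.
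\end{proof}

\subsection{The polarization}
Let $N=A_r(j)$, with $j$ as in \eqref{eq:nu}.

\begin{Prop}\label{prop:polarization}
There is a primitive ample class $H_0$ on $X_0$ with $H_0^2=2n$ such that, after twisting $\cal U$ by a line bundle from $X_0$,
$$c_1(S_0)=cH_0\qquad\text{and}\qquad N=\OO_D(e)\otimes q^*\OO(-pH_0).$$
\end{Prop}

\begin{proof}
A general fiber of $q$ is a complete linear system of degree $r$ on a smooth curve $C\in|F|$. The divisors containing a given point of $C$ form a hyperplane in it. So $N$ has degree $A\cdot F=e$ on the fibers of $q$, and $N=\OO_D(e)\otimes q^*B$ for some $B$. Put $H_0=ec_1(S_0)+rB$. The map $\rho$ factors through $q$, so $\rho^*\OO(1)=q^*F'$ for a nef class $F'$ with $F'^2=0$.

Let $G=A+uF$ be normalized of type $(e,\gamma)$, so that $e-\gamma=\kappa+ue+2$. By \eqref{eq:Fr}, $N=G_r(j-ru)$. Proposition \ref{prop:koszul}(1) and Lemma \ref{lem:P1} give
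$$\lambda(\Sym^eS_0\otimes B)=e(j-ru+1)-r\gamma=2r+(r\kappa+ej)-(r-1)e.$$
Comparing with \eqref{eq:RR}, we find
$$\tfrac12H_0^2=(r-1)e^2+r(r\kappa+ej)=n.$$
The first equality holds for every integer $j$. Replacing $j$ by $j+1$ replaces $H_0$ by $H_0+rF'$, so $H_0\cdot F'=e$.

Since $X_0$ and $Y$ are derived equivalent, $\Pic(X_0)$ has rank $2$ and discriminant $-e^2$. Hence $H_0,F'$ is a basis, and $H_0$ is primitive. As in \eqref{eq:root}, a $(-2)$-curve on $X_0$ has class $H_0+yF'$ with $n+ye=-1$. Its degree with respect to $H_0$ is $n-1>0$. Since $H_0$ lies in the positive cone, it is ample.

Finally, twisting $\cal U$ replaces $S_0$ by $S_0\otimes M$ and $B$ by $B-eM$, for any $M\in\Pic(X_0)$, and it does not change $H_0$. Take $M=cB+pc_1(S_0)$. Then $c_1(S_0)+rM=cH_0$ and $B-eM=-pH_0$.
\end{proof}

\section{Lifting the sections}\label{sec:lifting}

Let $(T,0)$ be a connected \'etale neighborhood of $(X_0,H_0)$ in the moduli stack of polarized K3 surfaces of degree $2n$, with family $(\cal X,\cal H)$. We may assume that $\cal X\to T$ has a section and that $\omega_{\cal X/T}$ is trivial. By Theorem \ref{thm:smooth}, we may also assume that $S_0$ extends to a family $\cal S$ of spherical bundles. On a fiber of Picard rank one, $\cal S$ restricts to the bundle $S$ of the introduction. The moduli stack is irreducible, so a statement that holds near $0\in T$ holds for general $X$.

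\begin{Prop}\label{prop:lift}
Let $G$ be normalized, and suppose that $G_r(w)\cong\OO_D(a)\otimes q^*\OO(dH_0)$. Then the numbers $h^i(\cal X_t,\Sym^a\cal S_t\otimes\cal H_t^{d})$ are constant near $t=0$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop:koszul}(1), the cohomology near $0$ is computed by a map of free modules $E^0\to E^1$ which vanishes at $0$. We must show that this map is zero. If $w<0$, then $E^0=0$, so assume $w\geq0$.

Let $\mathfrak m$ be the ideal of $0\in T$, let $T_k=V(\mathfrak m^{k+1})$, and let $\cal X_k$ and $\cal D_k$ be the restrictions of $\cal X$ and $\P(\cal S)$ to $T_k$. Put $\cal N_k=\OO_{\cal D_k}(a)\otimes q^*\cal H^d$. It suffices to prove that
\begin{equation}\label{eq:surj}
H^0(\cal D_k,\cal N_k)\to H^0(D,G_r(w))
\end{equation}
is surjective for all $k$. Indeed, by Nakayama's lemma $E^0\to E^1$ then vanishes modulo every $\mathfrak m^{k+1}$.

\smallskip\noindent\emph{Step 1: deforming the Hilbert scheme.}
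The complexes $E$ on $X_0$ for which $\Phi(E)$ is an ideal sheaf of colength $r$ form an open substack
$$\M_0\cong Y^{[r]}\times B\mathbb G_m$$
of the stack of simple complexes. Let $\M_k$ be the open substack of the stack of simple complexes on $\cal X_k/T_k$ that has the same points as $\M_0$. By \eqref{eq:G}, these complexes have determinant $cH_0$. So $\M_k$ is smooth over $T_k$ by Theorem \ref{thm:smooth}. Let $\cal E$ be the universal complex, and let $\pi$ denote the projection along the surface. Over $\M_0$ we have $\Phi(\cal E)=I_{\cal Z}\otimes\tau$, where $\tau$ is the line bundle of weight one on $B\mathbb G_m$.

The construction of \eqref{eq:G} makes sense over $T_k$ and gives a triangle
\begin{equation}\label{eq:Gk}
\cal S^\vee[1]\longrightarrow\cal G_k\longrightarrow\OO_{\Sigma_k}\otimes\OO_{\cal D_k}(-1)
\end{equation}
on $\cal D_k\times_{T_k}\cal X_k$. By Lemma \ref{lem:abel}, $\cal G_k$ is classified by a morphism $\iota_k\colon\cal D_k\to\M_k$. The morphism $\iota_0$ lifts $\iota$, and $\iota_0^*\tau=\rho^*\OO(1)$.

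\smallskip\noindent\emph{Step 2: deforming the line bundle.}
We construct a line bundle $\cal L$ on $\M_k$, compatibly for all $k$, with
$$\cal L|_{\M_0}\cong G_r\otimes\tau^w,\qquad \iota_k^*\cal L\cong\cal N_k.$$
Let $\xi=[\OO_Y]-[G]+z[\OO_y]\in K(Y)$, with $z\in\Z$ chosen so that $\chi(I_Z\otimes\xi)=w$. Let $\eta\in K(X_0)$ be the image of $\xi$ under the integral functor $\Db(Y)\to\Db(X_0)$ with kernel $\cal U$. On $\M_0$, the projection formula and the identity $\det G^{[r]}=G_r\otimes\det\OO^{[r]}$ give
$$\det R\pi_*(\cal E\otimes\eta)=\det R\pi_*(I_{\cal Z}\otimes\tau\otimes\xi)=G_r\otimes\tau^w.$$
Pulling back by $\iota_0$ and using \eqref{eq:G}, we obtain
$$G_r(w)=\det\big(q^*\eta\otimes\OO_D(-1)\big)=\OO_D(-\rk\eta)\otimes q^*\det\eta.$$
The hypothesis now gives $\rk\eta=-a$ and $c_1(\eta)=dH_0$. So $\eta$ has the same Chern character as the restriction to $X_0$ of a class
$$\eta'=[\cal H^d]-(a+1)[\OO_{\cal X}]+z'[\OO_\sigma],$$
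where $\sigma$ is a section of $\cal X\to T$ and $z'\in\Z$. Put $\cal L=\det R\pi_*(\cal E\otimes\eta')$. By Grothendieck-Riemann-Roch, $\cal L|_{\M_0}$ and $G_r\otimes\tau^w$ have the same weight and the same class in $H^2(Y^{[r]},\Q)$. They are isomorphic because $Y^{[r]}$ is simply connected. The triangle \eqref{eq:Gk} gives $\iota_k^*\cal L\cong\cal N_k$.

\smallskip\noindent\emph{Step 3: deforming the complex $P^\bullet$.}
Define perfect complexes on $\M_k$ by
$$\cal K=R\pi_*R\cal Hom(\cal S^\vee[1],\cal E),\qquad \cal P_k=\Sym^w(\cal K^\vee)\otimes\cal L.$$
Here $\Sym^w$ is the invariant summand of the derived tensor power, and it commutes with pullback. On $\M_0$ we have
$$\cal K=R\pi_*(I_{\cal Z}(F))\otimes\tau=\big[H^0(F)\otimes\OO\to F^{[r]}\big]\otimes\tau.$$
So the weights cancel, and $\cal P_0$ is the pullback of the complex $P^\bullet$ in \eqref{eq:P}.

The first arrow of \eqref{eq:Gk} is a map $\OO_{\cal D_k}\to\iota_k^*\cal K$. Its dual induces $\iota_k^*\cal P_k\to\cal N_k$, and hence a commutative square
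$$\begin{array}{ccc}
\mathbb H^0(\M_k,\cal P_k)&\longrightarrow&H^0(\cal D_k,\cal N_k)\\
\downarrow&&\downarrow\\
\mathbb H^0(Y^{[r]},P^\bullet)&\longrightarrow&H^0(D,G_r(w)).
\end{array}$$
By Lemma \ref{lem:abel}, for $k=0$ the map $\OO_D\to\iota_0^*\cal K$ is the tautological section of $H^0(F)\otimes\rho^*\OO(1)$. So the bottom arrow is the isomorphism of Proposition \ref{prop:koszul}(2). Since $\M_k$ is flat over $T_k$, there are triangles
$$\cal P_0\otimes\mathfrak m^k/\mathfrak m^{k+1}\longrightarrow\cal P_k\longrightarrow\cal P_{k-1}.$$
As $\mathbb H^1(\M_0,\cal P_0)=\mathbb H^1(Y^{[r]},P^\bullet)=0$, the left arrow of the square is surjective. Hence so is \eqref{eq:surj}.
\end{proof}

\begin{Thm}\label{thm:multiples}
Let $X$ and $S$ be as in the introduction. Let $e,m\geq1$ and $ce-pr=1$. If $m>1$, assume that $e\nmid n+r^2$ and $e\nmid mn$. Put $a=me$ and $W=\Sym^aS(-mpH)$. Choose $\kappa$ with $r^2\kappa\equiv n\pmod e$, and define $0\leq\gamma<a$ and $\beta$ by
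$$\gamma\equiv-(m^2\kappa+2)\pmod a,\qquad\lambda(W)=a\beta-r\gamma.$$
Then $\beta\in\Z$, and for general $X$ we have $h^i(X,W)=h^i\big(\P^1,(\Sym^rU_{a,\gamma})(\beta-1)\big)$ for all $i$.
\end{Thm}

\begin{proof}
The integer $\gamma$ depends only on $\kappa$ modulo $e$, so we may take $\kappa$ as in \eqref{eq:nu}. By Lemma \ref{lem:normalized}, some $G=mA+uF$ is normalized of type $(a,\gamma)$. Put $w=mj-ru$. By \eqref{eq:Fr} and Proposition \ref{prop:polarization},
$$G_r(w)=N^{m}=\OO_D(a)\otimes q^*\OO(-mpH_0).$$
Propositions \ref{prop:koszul}(1) and \ref{prop:lift} show that $h^i(X,W)=h^i((\Sym^rU_{a,\gamma})(w))$ for general $X$. Lemma \ref{lem:P1} then gives $\lambda(W)=a(w+1)-r\gamma$, so $\beta=w+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:multiples} with $m=1$, $e=a$ and $p=-d$. Since $\gcd(a,r)=1$, the pair $(\beta,\gamma)$ is determined by $\lambda(W)$, which is given by \eqref{eq:RR}. The last assertion follows from Lemma \ref{lem:P1}.
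\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:any}]
Since $h$ is primitive, there are integers $c,p$ with $ca-pr=1$. Twist $S'$ and $B$ as at the end of the proof of Proposition \ref{prop:polarization}. This does not change $\Sym^aS'\otimes B$, and it makes $c_1(S')=ch$ and $B=-ph$. The spherical bundle $S'$ then extends over the local deformation space of $(X',h)$. A very general member of that space has Picard group $\Z h$ with $h$ ample, and Theorem \ref{thm:main} applies to it. The corollary follows by semicontinuity.
\end{proof}

\section{Exterior powers}\label{sec:wedge}

In this section $r=a+b$ and $ac+rd=1$. We use the construction of Section \ref{sec:elliptic} with $e=a$ and $p=-d$.

\begin{Lem}\label{lem:normal}
There is an exact sequence $0\to\rho^*\OO(2)\to\iota^*\OO^{[r]}\otimes\rho^*\OO(2)\to\Omega_{D/X_0}\to0$.
\end{Lem}

\begin{proof}
The fiber of $\iota$ over $Z$ is the projective space of $H^0(I_Z(F))$. Since $|F|$ is base point free, it is empty or a reduced point. So $\iota$ is a closed embedding of codimension $r-1$.

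We recall Mukai's argument \cite{Muk84} for the normal bundle. The symplectic form of $Y^{[r]}$ restricts on $D$ to a form pulled back from $X_0$. Hence $T_{D/X_0}\subset T_D^\perp$, and both have rank $r-1$. It follows that $N_{D/Y^{[r]}}\cong\Omega_{D/X_0}$.

The normal bundle of $D$ in $Y^{[r]}\times\P^1$ is an extension of $N_{D/Y^{[r]}}$ by $\rho^*T_{\P^1}$. It is also equal to $\iota^*F^{[r]}\otimes\rho^*\OO(1)$. On the universal subscheme over $D$, the pullbacks of $F$ and $\rho^*\OO(1)$ agree. So $\iota^*F^{[r]}=\iota^*\OO^{[r]}\otimes\rho^*\OO(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
(1) Write $N=G_r(w)$ with $G$ normalized of type $(a,\gamma')$. Taking $\wedge^a$ in Lemma \ref{lem:normal} and twisting gives
$$0\to\Omega^{a-1}_{D/X_0}\otimes N\to\iota^*\wedge^a\OO^{[r]}\otimes G_r(w+2a-2)\to\Omega^a_{D/X_0}\otimes N\otimes\rho^*\OO(-2)\to0.$$
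By Bott's formula, $Rq_*\Omega^{a-1}_{D/X_0}(a)=\wedge^aS_0$ and $Rq_*\Omega^a_{D/X_0}(a)=0$. Recall that $\rho^*\OO(1)$ is pulled back from $X_0$. So the middle term has the same cohomology as $\wedge^aS_0(dH_0)$. By Proposition \ref{prop:koszul}(3), there is an integer $\beta'$ with
$$h^i(X_0,\wedge^aS_0(dH_0))=h^i\big(\P^1,(\Sym^bU_{a,\gamma'})(\beta'-1)\big).$$
Since $\frac1b\binom{r-1}a=\frac1r\binom ra$, Lemma \ref{lem:P1} gives $\lambda(W)=a\beta'-b\gamma'$. As $\gcd(a,b)=1$, we have $(\beta',\gamma')=(\beta,\gamma)$. Now apply semicontinuity and Lemma \ref{lem:P1}.

(2) Clearly (c) implies (a), and (a) implies (b) by part (1). Assume (b), so that $\beta\geq1$. Put $x=a-\gamma\geq1$ and $y=\beta\geq1$. Then $bx+ay=\lambda(W)+ab$, which we rewrite as
\begin{equation}\label{eq:xy}
r\big(b(x-2)+a(y-2)\big)=n-ab.
\end{equation}
Modulo $a$ we have $b\equiv r$ and $pr\equiv-1$, so $x-2\equiv np^2$. Define
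$$\v_1=\Big(a,\,pH,\,\frac{np^2-x+2}{a}\Big),\qquad\v_2=\v(S)-\v_1.$$
Then $\v_1^2=2x-4$. The identity
$$\frac{\v_1^2}a+\frac{\v_2^2}b-\frac{\v(S)^2}r=\frac{2n(ac-pr)^2}{abr}$$
and \eqref{eq:xy} give $\v_2^2=2y-4$. Hence $\langle\v_1,\v_2\rangle=3-x-y$. Both squares are at least $-2$, and $\gcd(a,p)=\gcd(b,c-p)=1$. So there are slope stable sheaves $E_1,E_2$ with these Mukai vectors. They satisfy
$$\chi(E_1,S)=y-x+1,\qquad\chi(S,E_2)=x-y+1,$$
and one of these numbers is positive. The slopes of $E_1$, $S$ and $E_2$ are
$$\frac pa<\frac cr<\frac{c-p}b.$$
By stability and Serre duality, $\Ext^2(E_1,S)=\Ext^2(S,E_2)=0$. So there is a nonzero map $E_1\to S$ or $S\to E_2$.

Since $ac-pr=r(c-p)-bc=1$, a fraction lying strictly between two consecutive slopes has denominator greater than $r$. The image of a nonzero map $E_1\to S$ has rank at most $a$ and slope in $[\frac pa,\frac cr)$. So it has rank $a$ and first Chern class $pH$. Similarly, the image of a nonzero map $S\to E_2$ has rank $b$ and first Chern class $(c-p)H$, so its kernel has rank $a$ and first Chern class $pH$. In both cases (c) holds.
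\end{proof}

\section{The remaining twists}\label{sec:twists}

We return to $W=\Sym^aS(dH)$ with $\ell=ac+rd$ arbitrary. The integer $e$ is no longer tied to $a$.

\begin{Prop}\label{prop:kodaira}
Suppose that there is an integer $e\geq1$ with $ce\equiv1\pmod r$, $n\geq(r-1)e^2+r^2$ and $\ell e>a+r$. Then $W$ has no higher cohomology for general $X$.
\end{Prop}

\begin{proof}
Use this $e$ in Section \ref{sec:elliptic}, so that $\nu\geq r$. The class $rA+jF$ has square $2r\nu>0$ and positive degree on $F$. By \eqref{eq:root}, its degree on a $(-2)$-curve is $\nu-r\geq0$. So it is nef, and hence so is $N^r=\iota^*(rA+jF)_r$.

Let $\zeta=c_1(\OO_D(1))$. Then $K_D=-r\zeta+c\,q^*H_0$ and $N=e\zeta-p\,q^*H_0$, which gives
$$a\zeta+d\,q^*H_0-K_D=\frac{a+r}{e}N+\frac{\ell e-a-r}{er}\,q^*H_0.$$
This class is ample, because $N$ is nef and $q$-ample and $H_0$ is ample. Kodaira vanishing on $D$ and semicontinuity finish the proof.
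\end{proof}

\begin{Lem}\label{lem:zero}
If $\ell=0$ and $X$ is general, then $H^0(W)=H^2(W)=0$.
\end{Lem}

\begin{proof}
Here $r\mid a$. Choose $e>an+r^2$ and $p$ with $ce-pr=1$. Theorem \ref{thm:multiples} applies with $m=a$ to $W'=\Sym^{ae}S(-apH)$. By \eqref{eq:RR}, $\lambda(W')/(ae)\to-\infty$ as $e\to\infty$. So for large $e$ we have $\beta\leq0$, and $H^0(W')=0$.

Now $-ap=de+\frac ar$. If $W$ had a nonzero section, then its $e$-th power, multiplied by a nonzero section of $\OO(\frac arH)$, would be a nonzero section of $W'$. So $H^0(W)=0$. The same argument for $S^\vee$ gives $H^2(W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
(1) Choose $e$ with $ce\equiv1\pmod r$ and $\frac{a+r}2<e\leq\frac{a+3r}2$. Proposition \ref{prop:kodaira} applies whenever $\ell\geq2$. The case $\ell\leq-2$ follows by Serre duality, since $W^\vee=\Sym^a(S^\vee)(-dH)$. The case $\ell=0$ is Lemma \ref{lem:zero}. By Serre vanishing in families, only finitely many $d$ impose a condition on $X$.

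(2) Put $n_0=(r-1)a(a+2r)-3r^2$. For $a\geq3r$ we have
$$4n_0-(r-1)(a+3r)^2-4r^2=(r-1)(3a^2+2ar-9r^2)-16r^2\geq0.$$
So part (1) applies when $n\geq n_0$, and by duality only $\ell=1$ remains. In that case $\gcd(a,r)=1$ and
$$\lambda(W)=ar-a-r+\frac{n-n_0}{r}.$$
The largest gap of $\Gamma(a,r)$ is $ar-a-r$. By Theorem \ref{thm:main}, $W$ satisfies weak Brill-Noether if $n>n_0$ and fails it if $n=n_0$. Finally, $n_0\equiv-a^2\pmod r$. So if $ac\equiv1\pmod r$, then $r\mid n_0c^2+1$, and the case $n=n_0$, $\ell=1$ does occur.
\end{proof}

We finish with the untwisted symmetric powers of Lazarsfeld-Mukai bundles.

\begin{Prop}\label{prop:LM}
Let $\v(S)=(r,H,s)$ with $s>r$, and let $a\geq1$. Then $\Sym^aS$ has no higher cohomology for general $X$.
\end{Prop}

\begin{proof}
Here $n=rs-1$. Take $e=1$, $p=0$, $\kappa=-1$ and $j=r+s-1$. Then $A$ is the class of a section of $Y\to\P^1$. Let $G=aA+2aF$, which is nef and big. The class $G-F-A$ is nef and big if $a\geq2$, and equals $F$ if $a=1$. Since $(G-F)\cdot A=-1$, restriction to $A$ shows that $G-F$ also has no higher cohomology.

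We have $\OO_D(a)=N^a=G_r(w)$ with $w=a(s-r-1)\geq0$. By Theorem \ref{thm:krug}, the terms $K^{-i}$ of \eqref{eq:koszul} have no cohomology in degrees greater than $1$, and $K^0$ has no higher cohomology. Hence $\OO_D(a)$ has no higher cohomology, and we conclude by semicontinuity.
\end{proof}

\end{document}
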